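\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{palatino}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\def\bfe{{\mathsf{e}}}
\def\bfu{{\mathbf{u}}}
\def\bfv{{\mathbf{v}}}
\def\bfw{{\mathbf{w}}}
\def\bfx{{\mathbf{x}}}
\def\bfy{{\mathbf{y}}}
\def\bfi{{\mathbf{i}}}
\def\bfo{{\mathbf{0}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Anomalous cascade from one test function]
{A short proof of the anomalous energy cascade in 3D inviscid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in the \emph{physical space} setting of Dascaliuc and Gruji\'c, we give a
short proof of their theorem that sufficiently strong anomalous dissipation in a 3D
Euler flow forces an energy cascade through all scales. The cut-offs of a cover are
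added up before anything is estimated, and the theorem is read off from the energy
balance for this one test function. One constant is inverted in the original
statement; we prove the corrected statement, and show by examples that the
correction is necessary.
\end{abstract}
\maketitle

\section{Introduction}

This note deals with the transfer of energy to small scales in weak solutions of the
3D Euler equations
\[
 \partial_t\bfu+\dv(\bfu\otimes\bfu)+\nabla p=0,\qquad \dv\bfu=0,
\]
where $\bfu=(u^1,u^2,u^3)$ is the velocity and $p$ is the pressure.

\medskip

Onsager \cite{On49} predicted that an ideal fluid can lose kinetic energy once its
regularity drops below $\frac13$, and that the loss occurs through a cascade with no
smallest scale. Conservation above the threshold goes back to Eyink \cite{E94} and
Constantin, E and Titi \cite{CET94}; its failure below the threshold was proved by
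Isett \cite{Is18}.

\medskip

Following Duchon and Robert \cite{DR00}, call a weak solution with $\bfu\in L^3_{loc}$
and $p\in L^{3/2}_{loc}$ \emph{dissipative} if it obeys the local energy inequality
\begin{equation}\label{lee}
 D(\bfu):=-\partial_t\frac12|\bfu|^2
 -\dv\biggl(\Bigl(\frac12|\bfu|^2+p\Bigr)\bfu\biggr)\ge0
\end{equation}
as a distribution; $D(\bfu)$ is the \emph{anomalous dissipation}. Dissipative
solutions that do lose energy have been constructed, for instance, in
\cite{Is17,DK20,GKN23}.

\medskip

The cascade half of Onsager's prediction was addressed by Dascaliuc and Gruji\'c
\cite{DG12a}, by means of the ensemble averages they had introduced for viscous flows
in \cite{DG11}. Fix an integral scale $R_0$ and positive integers $K_1,K_2$, and let
$0<R\le R_0$. A \emph{$(K_1,K_2)$-cover at scale $R$} consists of $n$ open balls
$B(\bfx_i,R)$, centered in $B(\bfo,R_0)$ and covering it, such that
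\begin{equation}\label{N}
 1\le N:=n\,(R/R_0)^3\le K_1
\end{equation}
and no point of $B(\bfo,R_0)$ belongs to more than $K_2$ of the doubled balls
$B(\bfx_i,2R)$. Their main result, \cite[Theorem 3.1]{DG12a}, says that if a
Taylor-type scale $\tau_0$ is small relative to $R_0$, then the flux $\Phi_R$ averaged
over such a cover is comparable, at \emph{every} scale $R\le R_0$, to the mean
anomalous dissipation $\varepsilon_0$. We prove it in the following form (the
definitions are in Section 2): for $0<\gamma<1$,
\begin{equation}\label{main}
 \tau_0\le\frac{\gamma R_0}{\sqrt{C_0K_2}}
 \quad\Longrightarrow\quad
 \frac{1-\gamma^2}{K_1}\,\varepsilon_0\le\Phi_R\le(K_2+\gamma^2)\,\varepsilon_0 .
\end{equation}

\begin{obs}
The statement in \cite{DG12a} (we refer throughout to the arXiv version) has $K_1$
where its proof yields $1/K_1$, and read literally it is false. The implication
\eqref{main} contains the corrected statement, as well as the version with
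unspecified constants later given by the same authors in \cite{DG12b}. Details are in
Remark \ref{compare} and Section 4.
\end{obs}

The proof in \cite{DG12a} writes an energy balance on each ball, compares the
averaged dissipation with $\varepsilon_0$ by splitting the cover along $8^3$
sub-lattices, and separately compares the averaged energy with the energy at the
integral scale. Later work on viscous flows has no need of the lattices. Bradshaw and
Gruji\'c \cite[Section 2]{BG12}, Dascaliuc and Gruji\'c \cite[Section 2.2]{DG14} and
Leitmeyer \cite[Lemma 1]{Le15} compare averages of non-negative densities by means of
the pointwise bounds
\begin{equation}\label{sandwich}
 \psi_0\le\sum_{i=1}^n\psi_i\le K_2\psi_0
\end{equation}
on the cut-offs, the first of which is already used in \cite{DG12a}. The shortest
route to \eqref{main} that we know of is to drop the viscosity and the force from the
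computation in \cite[Section 3]{DG14}; in particular, the constants in \eqref{main}
are not new. That route still estimates each ball on its own, and then needs two
comparison results: one for the averaged dissipation, and one for the averaged
energy, which is nonlinear in the cut-offs.

\medskip

We borrow \eqref{sandwich} from these papers, but apply it to the flux itself. The
flux is linear in the cut-off, so $\Phi_R$ is, up to the factor $N$, the flux through
the \emph{single} function $\Psi=\sum\psi_i$. The balance for $\Psi$ has two other
terms, and \eqref{sandwich} bounds each of them in one line. The energies and
dissipations of individual balls, their ensemble averages, and the two comparison
results are then not needed at all.

\medskip

Section 2 fixes the notation and checks \eqref{sandwich} for the cut-offs of
\cite{DG12a}; in the papers above, the behavior near the boundary is left to the
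reader or built into the definitions. The proof of \eqref{main} opens Section 3.
Neither section relies on an outside result. Section 4 contains examples and plays no
part in the proof.

\section{Localized flux and anomalous dissipation; the sum of the cut-offs}

Let $\bfu$ be a dissipative solution on $\Omega\times(0,2T)$, where
$\Omega\supset B(\bfo,2R_0)$. Fix $\psi_0\in\mathcal D(B(\bfo,2R_0))$ and
$\eta\in\mathcal D(0,2T)$, with values in $[0,1]$, such that
\begin{equation}\label{eta}
 \psi_0=1\ \text{on } B(\bfo,R_0),\qquad
 \eta=1\ \text{on }(T/4,5T/4),\qquad
 |\eta'|\le\frac{C_0}{T}\,\eta^\delta
\end{equation}
for some $0<\delta\le1$ and $C_0>0$.

\medskip

As in \cite{DG12a}, each ball of a cover carries a smooth cut-off $\psi_i$, with
$0\le\psi_i\le\psi_0$, of one of two kinds.

\medskip

\noindent(a) If $B(\bfx_i,R)\subset B(\bfo,R_0)$, then $\psi_i$ equals $1$ on
$B(\bfx_i,R)$ and is supported in $B(\bfx_i,2R)$. The ball $B(\bfo,R_0)$ itself
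carries $\psi_0$.

\medskip

\noindent(b) Otherwise, inside $B(\bfo,R_0)$ the function $\psi_i$ equals $1$ on
$B(\bfx_i,R)$ and $0$ off $B(\bfx_i,2R)$. Outside $B(\bfo,R_0)$, it equals $\psi_0$ on
the rays from the origin that cross the sphere $S(\bfo,R_0)$ within $B(\bfx_i,R)$, and
$0$ on those that cross it outside $B(\bfx_i,2R)$.

\medskip

For $\psi\in\mathcal D(\Omega)$, define the flux and the anomalous dissipation by
\begin{align}
 F(\psi)&=\frac1{TR_0^3}\iint\Bigl(\frac12|\bfu|^2+p\Bigr)\bfu\cdot\nabla\psi\;\eta\,d\bfx\,dt,
 \notag\\
 \varepsilon(\psi)&=F(\psi)+\frac1{TR_0^3}\iint\frac12|\bfu|^2\,\eta'\psi\,d\bfx\,dt .
 \label{balance}
\end{align}
Both are linear in $\psi$. Since $TR_0^3\,\varepsilon(\psi)=(D(\bfu),\eta\psi)$, the
local energy inequality says that $\varepsilon$ \emph{preserves order}.

\medskip

The mean dissipation, the mean energy and the anomalous Taylor scale of \cite{DG12a}
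are
\[
 \varepsilon_0=\varepsilon(\psi_0),\qquad
 \bfe_0=\frac1{TR_0^3}\iint\frac12|\bfu|^2(\eta\psi_0)^\delta\,d\bfx\,dt,\qquad
 \tau_0=\Bigl(\frac{R_0^2}{T}\frac{\bfe_0}{\varepsilon_0}\Bigr)^{1/2};
\]
a bound on $\tau_0$ is understood to include $\varepsilon_0>0$. The averaged flux at
scale $R$ is
\[
 \Phi_R=\frac1n\sum_{i=1}^n\frac1{TR^3}
 \iint\Bigl(\frac12|\bfu|^2+p\Bigr)\bfu\cdot\nabla(\eta\psi_i)\,d\bfx\,dt .
\]

\begin{lem}\label{sum}
The sum $\Psi=\sum_{i=1}^n\psi_i$ satisfies $\psi_0\le\Psi\le K_2\psi_0$ on
$\mathbb R^3$.
\end{lem}

\begin{proof}
Let $\bfx^*$ be the point of $\overline{B(\bfo,R_0)}$ nearest to $\bfx$. Then
\[
 \psi_0(\bfx)\,\mathbf 1_{B(\bfx_i,R)}(\bfx^*)\le\psi_i(\bfx)
 \le\psi_0(\bfx)\,\mathbf 1_{B(\bfx_i,2R)}(\bfx^*).
\]
In case (b) this is the definition. In case (a) it holds because
$\bfx^*\in B(\bfx_i,R)$ forces $\bfx^*=\bfx$, and because
$|\bfx^*-\bfx_i|\le|\bfx-\bfx_i|$. Now sum over $i$.

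The doubled balls are open, so at most $K_2$ of them contain $\bfx^*$, even when
$|\bfx^*|=R_0$; this is the upper bound. The lower bound is trivial if $B(\bfo,R_0)$
belongs to the cover. If it does not, the cover contains all of
$\overline{B(\bfo,R_0)}$ except possibly points of the sets
$S(\bfx_i,R)\cap S(\bfo,R_0)$, each of which is at most a circle. Hence
$\Psi\ge\psi_0$ on a dense set, and everywhere by continuity.
\end{proof}

\section{Energy cascade}

Take any $(K_1,K_2)$-cover at any scale $R\le R_0$, and suppose that
$\tau_0\le\gamma R_0/\sqrt{C_0K_2}$, that is, $C_0K_2\,\bfe_0/T\le\gamma^2\varepsilon_0$.
By linearity, $N\Phi_R=F(\Psi)$, so \eqref{balance} reads
\begin{equation}\label{identity}
 N\Phi_R=\varepsilon(\Psi)-\frac1{TR_0^3}\iint\frac12|\bfu|^2\,\eta'\Psi\,d\bfx\,dt .
\end{equation}
Since $\psi_0\le\Psi\le K_2\psi_0$ and $\varepsilon$ preserves order, the first term
on the right lies between $\varepsilon_0$ and $K_2\varepsilon_0$. Since
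\[
 |\eta'\Psi|\le\frac{C_0K_2}{T}\,\eta^\delta\psi_0\le\frac{C_0K_2}{T}\,(\eta\psi_0)^\delta,
\]
the second has absolute value at most $C_0K_2\,\bfe_0/T\le\gamma^2\varepsilon_0$.
Together with $1\le N\le K_1$, this proves the theorem.

\begin{thm}\label{cascade}
Let $\bfu$ be a dissipative solution such that, for some $\gamma>0$,
\begin{equation}\label{condition}
 \tau_0\le\frac{\gamma R_0}{\sqrt{C_0K_2}} .
\end{equation}
Then every $(K_1,K_2)$-cover at every scale $0<R\le R_0$ satisfies
\[
 (1-\gamma^2)\,\varepsilon_0\le N\Phi_R\le(K_2+\gamma^2)\,\varepsilon_0 .
\]
In particular $\Phi_R\le(K_2+\gamma^2)\varepsilon_0$, and if $\gamma<1$, then
\begin{equation}\label{bounds}
 \frac{1-\gamma^2}{K_1}\,\varepsilon_0\le\Phi_R\le(K_2+\gamma^2)\,\varepsilon_0 .
\end{equation}
\end{thm}

Scale locality, in the sense of \cite[Theorem 3.2]{DG12a}, concerns the fluxes
$\widetilde\Phi_R=R^3\Phi_R$. It follows on dividing \eqref{bounds} at one scale by
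\eqref{bounds} at another.

\begin{thm}
Let \eqref{condition} hold with $\gamma<1$, and set
$M=K_1(K_2+\gamma^2)/(1-\gamma^2)$. Then, for all $0<r,R\le R_0$,
\[
 \frac1M\Bigl(\frac Rr\Bigr)^3\le\frac{\widetilde\Phi_R}{\widetilde\Phi_r}
 \le M\Bigl(\frac Rr\Bigr)^3 .
\]
\end{thm}

\begin{obs}\label{compare}
For $\kappa>0$, consider the assertion that for all $0<\gamma<1$ and $0<R\le R_0$,
\begin{equation}\label{kappa}
 \tau_0<\gamma\sqrt{\frac{\kappa}{C_0K_2}}\,R_0
 \quad\Longrightarrow\quad
 \kappa(1-\gamma^2)\,\varepsilon_0\le\Phi_R\le(8^3K_2+\kappa\gamma^2)\,\varepsilon_0 .
\end{equation}
Theorem 3.1 of \cite{DG12a} is printed as \eqref{kappa} with $\kappa=K_1$. This value
comes from the step $R_0^{-3}\le K_1^{-1}(nR^3)^{-1}$ in the proof of Lemma 2.1 there.
What \eqref{N} gives is $R_0^{-3}\le K_1(nR^3)^{-1}$, and with this step repaired the
result of \cite{DG12a} is \eqref{kappa} with $\kappa=1/K_1$.

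Apply Theorem \ref{cascade} with $\gamma\sqrt\kappa$ in place of $\gamma$. It gives
the upper bound in \eqref{kappa} for every $\kappa$, the printed one included, and
with $K_2$ in place of $8^3K_2$. For $\kappa=1/K_1$ it also gives
$\Phi_R\ge\kappa(1-\kappa\gamma^2)\varepsilon_0\ge\kappa(1-\gamma^2)\varepsilon_0$.
So the corrected theorem follows in full. The only printed claim not recovered is the
lower bound with $\kappa=K_1\ge2$, which is disproved in the next section.
\end{obs}

\section{Cascade in a uniform stream; necessity of the correction}

The examples below are direct applications of a result of De Lellis and
Sz\'ekelyhidi. We need the case of the zero subsolution in
\cite[Proposition 3.3 of the arXiv version]{DLS10}, which reads as follows.

\begin{lem}[\cite{DLS10}]\label{dls}
Let $V\subset\mathbb R^3$ be bounded and open, and let $\bar e$ be continuous and
positive on $\overline V\times[0,2T]$. Then the Euler equations have a weak solution
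$\bfv$ on $\mathbb R^3\times(0,2T)$, with pressure $-\frac13|\bfv|^2$, such that
$\frac12|\bfv|^2=\bar e\,\mathbf 1_V$ almost everywhere.
\end{lem}

Take $R_0=1$ and $\Omega=(-2,2)^3$, and fix $\psi_0$. Let $\eta(t)=\eta_1(t/T)$, where
$\eta_1$ is a time cut-off for $T=1$; for $\delta<1$, a high power of a bump function
will do. Then $C_0$ does not depend on $T$.

\begin{thm}\label{examples}
For each $T>0$ there are bounded dissipative solutions on $\Omega\times(0,2T)$, with
$\varepsilon_0>0$ and non-increasing total energy in $\Omega$, of the following two
types.

\smallskip
\noindent{\rm(i)} $\Phi_R=0$ for every cover at every scale.

\smallskip
\noindent{\rm(ii)} $\tau_0\to0$ as $T\to\infty$, and for each integer
$1\le n\le\min\{K_1,K_2\}$ there is a $(K_1,K_2)$-cover at scale $R_0$ for which
$\Phi_{R_0}/\varepsilon_0\to1/n$.
\end{thm}

\begin{proof}
(i) Let $\bfu$ be given by Lemma \ref{dls} with $V=\Omega$ and $\bar e=e^{-t}$. In
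$\Omega$ the field $(\frac12|\bfu|^2+p)\bfu=\frac13e^{-t}\bfu$ is divergence-free.
Thus all fluxes vanish, while $D(\bfu)=e^{-t}>0$ and the total energy decreases.

\medskip

(ii) Let $g:\mathbb R\to[\frac14,\frac12]$ be smooth, non-increasing and non-constant,
with $g'$ supported in $[-1,-\frac34]$. Apply Lemma \ref{dls} with
$V=(-2-2T,2)\times(-2,2)^2$ and $\bar e(\bfy,t)=g(y^1+t)$. With $\bfi=(1,0,0)$, set
\[
 \bfw(\bfx,t)=\bfv(\bfx-t\bfi,t),\qquad \bfu=\bfi+\bfw,\qquad p=-\tfrac13|\bfw|^2 .
\]
By Galilean invariance $(\bfu,p)$ solves the Euler equations. On $\Omega\times(0,2T)$,
writing $g=g(x^1)$, we have
\[
 |\bfw|\le1,\qquad p=-\tfrac23g,\qquad \tfrac12|\bfu|^2=u^1-\tfrac12+g .
\]
Incompressibility and the first component of the momentum equation give
\[
 -D(\bfu)=\partial_tu^1+\dv(u^1\bfu)+\tfrac13\dv(g\bfu)
 =-\partial_1p+\tfrac13g'u^1=\tfrac13(2+u^1)\,g' .
\]
As $u^1\ge0$, it follows that $D(\bfu)\ge\frac23|g'|$, so $\bfu$ is dissipative.
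The field $\bfw(\cdot,t)$ is divergence-free, with compact support in
$\mathbb R\times[-2,2]^2$. Testing it against the gradient of
$\max\{-2,\min\{x^1,2\}\}$ shows that $\int_\Omega w^1\,d\bfx=0$, so the total energy
in $\Omega$ is constant. Moreover,
\[
 \varepsilon_0\ge\frac23\int_{B(\bfo,1)}|g'|\,d\bfx>0,\qquad \bfe_0\le4\,|B(\bfo,2)| ,
\]
and therefore $\tau_0^2=O(1/T)$.

Cover $B(\bfo,1)$ by itself and by $n-1$ balls $B(s_i\bfi,1)$ with
$\frac12\le s_i<1$. Give each of the latter the cut-off $\theta(x^1)\psi_0$, where
$\theta:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,-\frac34]$ and equals $1$
on $[-\frac12,\infty)$. This satisfies (b): the ball $B(s_i\bfi,1)$ lies in
$\{x^1>-\frac12\}$, it meets $S(\bfo,1)$ only in $\{x^1>0\}$, and its double contains
$\overline{B(\bfo,1)}$. Now $\Psi=\psi_0$ on the support of $g'$, so
$\varepsilon(\Psi)=\varepsilon_0$. Since $N=n$, the identity \eqref{identity} and the
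estimate following it yield
$|n\Phi_{R_0}-\varepsilon_0|\le C_0K_2\tau_0^2\,\varepsilon_0$.
\end{proof}

In (i), $\tau_0$ is finite and does not depend on $K_1$. The hypothesis of
\eqref{kappa} with $\kappa=K_1$ therefore holds for large $K_1$, although there is no
flux at all; so the printed hypothesis has to be changed. In (ii), the choice $n=1$,
$\gamma=\frac12$ violates the printed lower bound for every $K_1\ge2$ and all large
$T$. The choice $n=K_1$ shows that, when $K_2\ge K_1$, the factor $1/K_1$ in
\eqref{bounds} cannot be increased. Finally, the flows in (ii) satisfy
\eqref{condition} for any given $\gamma$ once $T$ is large, so the cascade of Theorem
\ref{cascade} does occur.

\end{document}
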